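\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Np}{\mathcal{N}_+}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle\langle #1 |}
\newcommand{\rateR}{(\log N)^{-\frac12+\varepsilon}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
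\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{A short derivation of the Chern--Simons--Schr\"odinger equation\\ for almost-bosonic anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ almost-bosonic anyons whose fluxes are smeared over discs of radius $R$, starting from a product state built on an $H^2$ function. Girardot and Lee showed that the reduced density matrices follow the Chern--Simons--Schr\"odinger equation for small total flux, short times and $R=\rateR$. We give a short proof of their theorem. It uses the unweighted counting functional and the conservation of the energy variance, and needs no regularized effective equation. The same proof covers any total flux, any bounded time interval and all $N^{-1/2}\le R\le1$, with an error of order $e^{C\sqrt{|\log R|}}(R^2+N^{-1/2})$.
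\end{abstract}

\section{Introduction}
\subsection{General Introduction}

A gas of abelian anyons in the plane can be represented by bosons, each attached to a magnetic flux $2\pi\alpha$. The gas is called almost bosonic when $\alpha$ is of order $1/N$. Each particle should then feel only the average field of the others, which leads to the Chern--Simons--Schr\"odinger (CSS) equation of Jackiw and Pi \cite{JP}. For ground states of anyons with smeared fluxes, this approximation was justified by Lundholm and Rougerie \cite{LR}, and for smaller smearing radii in \cite{Gir,Vis}.

The time-dependent problem was first treated by Girardot and Lee \cite{GL}, for a radius decaying like a power of $\log N$, by the counting method of \cite{KP,Pic}. More recently, Lee and Triay \cite{LT} treated $R=e^{-\kappa N}$ and $H^4$ data, for any flux and all times, using renormalized observables on Fock space. In that regime pair correlations add a cubic term to the equation.

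Our purpose is to give a simple proof of the main theorem of \cite{GL}. We first recall the model and the equation, then state the result and explain where the proof is shortened.

\subsection{The Anyon Gas}

Fix $\beta\in\R$ and let $\alpha=\beta/(N-1)$. With $(x,y)^\perp=(-y,x)$ and $|x|_R=\max(|x|,R)$, set
\[
K^R(x):=\beta\,\frac{x^\perp}{|x|_R^2},\qquad R\ge0 .
\]
This field is odd and divergence free, and $|K^R(x)|\le|\beta|/|x|_R$. It is the field $\beta\nabla^\perp w_R$ of \cite{GL}. For $R>0$ we write $K_{jl}=K^R(x_j-x_l)$ and $P_j=-\im\nabla_j$. The Hamiltonian of the extended anyons is
\begin{equation}\label{def:H}
H:=\sum_{j=1}^N\Pi_j^2,\qquad \Pi_j:=P_j+A_j,\qquad A_j:=\frac1{N-1}\sum_{l\ne j}K_{jl}.
\end{equation}
It is self-adjoint on $H^2(\R^{2N})$ by the Kato--Rellich theorem and commutes with permutations. Expanding the squares gives
\begin{equation}\label{eq:expand}
H=-\sum_j\Delta_j+\frac1{N-1}\sum_{j<l}V_{jl}+\frac2{(N-1)^2}\sum_{j<l<m}W_{jlm}+\frac2{(N-1)^2}\sum_{j<l}|K_{jl}|^2,
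\end{equation}
where the two-body and three-body terms, both symmetric in their indices, are
\[
V_{12}:=2K_{12}\cdot(P_1-P_2),\qquad W_{123}:=K_{12}\cdot K_{13}+K_{21}\cdot K_{23}+K_{31}\cdot K_{32}.
\]

\subsection{The Dynamics}

We study the evolution of a product state through its reduced density matrices,
\[
\Psi_N(t):=e^{-\im tH}\varphi_0^{\otimes N},\qquad \gamma_N^{(k)}(t):=\Tr_{k+1,\dots,N}\proj{\Psi_N(t)} .
\]
To $\varphi\in H^2(\R^2)$ we associate the density $\rho=|\varphi|^2$, the current $\bJ[\varphi]=2\Re(\overline\varphi P\varphi)$ and, for $R\ge0$,
\begin{equation}\label{def:h}
a^R:=K^R*\rho,\qquad b^R:=-K^R*\big(\bJ[\varphi]+2a^R\rho\big),\qquad h^R[\varphi]:=(P+a^R)^2+b^R .
\end{equation}
The convolution of two vector fields includes their scalar product.

\begin{definition}[\textbf{Chern--Simons--Schr\"odinger equation}]
A solution of $\mathrm{CSS}(\varphi_0)$ is a continuous map $t\mapsto\varphi_t\in H^2(\R^2)$, equal to $\varphi_0$ at $t=0$, such that
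\begin{equation}\label{eq:CSS}
\im\partial_t\varphi_t=h^0[\varphi_t]\,\varphi_t .
\end{equation}
\end{definition}

Like \cite{GL}, we take local existence from the literature: for each $M$ there is $T_0(M,\beta)>0$ such that $\mathrm{CSS}(\varphi_0)$ has a unique solution on $[0,T_0]$ whenever $\norm{\varphi_0}_{H^2}\le M$. This is due to Berg\'e, de Bouard and Saut \cite[Theorem 2.1]{BBS}; see also \cite[Theorem 1.1(i)]{Lim}. The normalizations used there reduce to ours by a rescaling and, if necessary, a reflection.

\subsection{Main Theorem}

\begin{assumption}\label{assumption}
The parameters $\beta\in\R$ and $T>0$ are arbitrary, $\varphi_0\in H^2(\R^2)$ has $\norm{\varphi_0}_2=1$, and
\[
N\ge3,\qquad N^{-1/2}\le R\le1 .
\]
\end{assumption}

\begin{theorem}[\textbf{Convergence to the CSS dynamics}]\label{thm:main}
Under Assumption~\ref{assumption}, the solution $\varphi_t$ of $\mathrm{CSS}(\varphi_0)$ is global, and for $0\le t\le T$ and $1\le k\le N$,
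\begin{equation}\label{eq:main}
\Tr\Big|\gamma_N^{(k)}(t)-\proj{\varphi_t^{\otimes k}}\Big|\le C\sqrt k\;e^{C\sqrt{|\log R|}}\Big(R^2+\frac1{\sqrt N}\Big).
\end{equation}
The constant $C$ depends only on $T$ and on upper bounds for $|\beta|$ and $\norm{\varphi_0}_{H^2}$. In particular,
\begin{equation}\label{eq:main2}
\Tr\Big|\gamma_N^{(k)}(t)-\proj{\varphi_t^{\otimes k}}\Big|\le C\sqrt k\,R\qquad\text{if }R\ge N^{-1/4}.
\end{equation}
\end{theorem}

For large $N$, the bound \eqref{eq:main2} applies to every $R\to0$ with $R\gtrsim\rateR$, and its right side is $C\sqrt k\rateR$ when $R=\rateR$. This is the main theorem of \cite{GL}, without its restrictions on $\beta$ and $T$.

\begin{remark}\label{rem:reading}
The statement in \cite{GL} displays the rate $\rateR$ while bounding $R$ only from below. That rate should be read as the size of $R$, as it is in the abstract of \cite{GL} and in the proof, which produces an error $CR$. No such rate can hold for all larger radii. Appendix~\ref{app} shows that it fails for $R=1/\log\log N$, for every $\varphi_0$, $T>0$ and $\beta\ne0$.
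\end{remark}

\subsection{Strategy of the Proof}
\subsubsection{Structure of the Paper}

Let $p=\proj{\varphi_t}$ and $q=1-p$, and let $p_j,q_j$ be these projectors acting on $x_j$. Following Pickl \cite{Pic}, we estimate the fraction of excited particles
\[
\Np(t):=\norm{q_1\Psi_N(t)}^2 .
\]
With $L:=\sqrt{1+|\log R|}$, the theorem follows from the two inequalities
\begin{equation}\label{eq:plan}
|\partial_t\Np|\le CL\Big(\Np+\norm{\nabla_2q_1\Psi_N}^2+\frac1N+R^4\Big),\qquad
\norm{\nabla_2q_1\Psi_N}^2\le C\Big(\Np+\frac{L^2}N\Big).
\end{equation}
Two features of \eqref{eq:plan} remove most of the work of \cite{GL}.

First, the gradient and the projector act on \emph{different} particles. The argument of \cite{GL} meets $\norm{\nabla_1q_1\Psi_N}$, and bounds it by a term-by-term comparison of the many-body and effective energies. This in turn forces the weighted counting operators of \cite{KP} on the whole proof. The quantity $\norm{\nabla_2q_1\Psi_N}$ is small for a simpler reason: $H/N$ has small variance. We take this use of the variance from Leopold and Pickl \cite{LP}, who introduced it for the Pauli--Fierz Hamiltonian.

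Second, the growth rate is only $L$, and $e^{CL}$ grows more slowly than any power of $1/R$. Smearing changes the mean field by $O(R^2)$, so it can be treated as a source term. We can therefore compare $\Psi_N$ directly with the limiting equation, as is also done in the regime of \cite{LT}. The smeared CSS equation, its uniform well-posedness and its limit $R\to0$ are not needed.

Section~\ref{sec:bounds} collects the static estimates. Section~\ref{sec:css} bounds $\norm{\varphi_t}_{H^2}$ and the smearing error. The two inequalities \eqref{eq:plan} are proved in Sections~\ref{sec:count} and~\ref{sec:kinetic}. No result of \cite{GL}, \cite{LT} or \cite{LP} is used, and the appendix is not part of the proof.

\subsubsection{Notations and Basic Inequalities}

We write $\norm{\cdot}_s$ for the norm of $L^s(\R^2)$, $\norm{\cdot}$ for $L^2$ norms in several particles, and $\norm{\cdot}_\op$ for operator norms. Scalar products are antilinear on the left. We abbreviate $\Psi=\Psi_N(t)$, $\varphi=\varphi_t$ and
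\[
r_{jl}:=|x_j-x_l|,\qquad \omega_{jl}:=\frac1{|x_j-x_l|_R}\le\min\Big(\frac1{r_{jl}},\sqrt N\Big).
\]
For $R=0$ we drop the superscript of $a^R,b^R,h^R$, and we set $D:=P+a$ and $\bj:=\bJ[\varphi]+2a\rho=2\Re(\overline\varphi D\varphi)$. Constants $C$ never depend on $N$, $R$ or $k$.

We use the Sobolev embeddings $H^1(\R^2)\subset L^s$ for $2\le s<\infty$ and $H^2(\R^2)\subset L^\infty$, and the diamagnetic inequality $|\nabla|f||\le|(P+A)f|$ for $f\in H^1$ and $A$ real and bounded \cite[Theorem 7.21]{LL}. We also use Kato's inequality \cite{Her},
\begin{equation}\label{eq:K}\tag{K}
|x|^{-1}\le C\sqrt{-\Delta}\qquad\text{as forms on }L^2(\R^2),
\end{equation}
and the Brezis--Gallouet inequality \cite{BG}, in which $C$ depends on an upper bound for $\norm{f}_{H^1}$,
\begin{equation}\label{eq:BG}\tag{BG}
\norm{f}_\infty^2\le C\log(e+\norm{f}_{H^2}).
\end{equation}
Uniformly in $R\ge0$ we have
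\begin{equation}\label{eq:conv}
\norm{K^R*f}_4\le C\norm{f}_{4/3},\qquad \norm{K^R*f}_\infty\le C(\norm{f}_1+\norm{f}_4).
\end{equation}
The first bound is the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}. The second is H\"older's inequality, after cutting the kernel at distance $1$. The same cut gives, for $0<\ell\le1$,
\begin{equation}\label{eq:log}
\sup_x\int_{\R^2}\frac{|f(y)|^2}{|x-y|_\ell^2}\dd y\le\norm{f}_2^2+2\pi(1+|\log\ell|)\norm{f}_\infty^2 .
\end{equation}
Finally, $K^R*\nabla f=0$ for $f\in W^{1,4/3}$, because $K^R$ is divergence free.

\section{Useful Properties}\label{sec:bounds}

\subsection{Bounds for the Interaction Terms}

Three-particle Hardy inequalities go back to \cite{HLT} and were applied to this model in \cite{LR}; see \cite{LT} for a related kinetic bound valid for all $R$. The versions we need follow directly from \eqref{eq:K}.

\begin{lemma}[\textbf{Hardy inequalities}]\label{lem:hardy}
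If $\Phi\in H^1(\R^{2N})$ is symmetric in $x_2,\dots,x_N$, then for distinct $j,l,m$ with $l,m\ge2$,
\begin{align}
\norm{(r_{jl}r_{jm})^{-1/2}\Phi}&\le C\norm{\nabla_2|\Phi|},\label{eq:hardy}\\
C^{-1}\big(\norm{\Phi}+\norm{\nabla_2\Phi}\big)\le\norm{\Phi}+\norm{\Pi_2\Phi}&\le C\big(\norm{\Phi}+\norm{\nabla_2\Phi}\big).\label{eq:equiv}
\end{align}
\end{lemma}

\begin{proof}
Applying \eqref{eq:K} in $x_l$ and then in $x_m$, at fixed $x_j$, gives $(r_{jl}r_{jm})^{-1}\le C|P_l||P_m|$. Testing with $|\Phi|$ and using Cauchy--Schwarz and symmetry, we get \eqref{eq:hardy}. Next,
\[
|A_2|^2\le\frac{\beta^2}{(N-1)^2}\sum_{l,m\ne2}\omega_{2l}\,\omega_{2m}.
\]
At most $3N$ terms have $l=m$, $l=1$ or $m=1$, and each is at most $N$. To the others we apply \eqref{eq:hardy}. Hence $\norm{A_2\Phi}\le C(\norm{\Phi}+\norm{\nabla_2|\Phi|})$. This gives \eqref{eq:equiv}, since $|\nabla_2|\Phi||$ is bounded both by $|\nabla_2\Phi|$ and by $|\Pi_2\Phi|$.
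\end{proof}

The next bound is due to Lundholm and Rougerie \cite[proof of Lemma 2.4]{LR}. We give a short proof.

\begin{lemma}[\textbf{Three-body term}]\label{lem:W}
Pointwise, $|W_{123}|\le4\beta^2\min(\omega_{12},\omega_{13})^2$.
\end{lemma}

\begin{proof}
For $x,y\in\R^2$, put $s=|x|_R$ and $u=|y|_R$. Then
\[
s^2u^2\Big|\frac x{s^2}-\frac y{u^2}\Big|^2-|x-y|^2=(u^2-s^2)\Big(\frac{|x|^2}{s^2}-\frac{|y|^2}{u^2}\Big)\le0,
\]
because $|x|_R$ and $|x|/|x|_R$ are nondecreasing in $|x|$. Thus $|K_{13}-K_{23}|\le|\beta|r_{12}\,\omega_{13}\omega_{23}$, and
\[
|W_{123}|=\big|K_{12}\cdot(K_{13}-K_{23})+K_{13}\cdot K_{23}\big|\le2\beta^2\omega_{13}\omega_{23}.
\]
By symmetry of $W_{123}$, any two sides of the triangle $x_1x_2x_3$ may be used on the right. We choose the two longest, and note that the second is at least half as long as the first.
\end{proof}

\subsection{The Mean-Field Terms}

Here $\varphi\in H^2(\R^2)$ is any function with $\norm{\varphi}_2=1$, $p=\proj{\varphi}$, and $C$ depends on $\beta$ and $\norm{\varphi}_{H^2}$. We set
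\[
Z:=V_{12}+W_{123},\qquad X:=\frac{2|K_{12}|^2-W_{123}}{N-1},\qquad g:=h^R[\varphi]+\Delta=2a^R\cdot P+|a^R|^2+b^R .
\]

\begin{lemma}[\textbf{Action on the condensate}]\label{lem:mf}
We have
\begin{gather}
p_2p_3Z\varphi^{\otimes3}=(g\varphi)\otimes\varphi\otimes\varphi,\label{eq:mf}\\
\norm{\omega_{12}p_1}_\op+\sqrt N\norm{Xp_1}_\op+\norm{V_{12}\varphi^{\otimes2}}+\norm{W_{123}\varphi^{\otimes3}}+\norm{g\varphi}_2\le CL .\label{eq:L}
\end{gather}
\end{lemma}

\begin{proof}
Integrate $Z\varphi^{\otimes3}$ against $\overline{\varphi(x_2)\varphi(x_3)}$. The term $V_{12}$ gives $2a^R\cdot P\varphi-(K^R*\bJ[\varphi])\varphi$, because $2\overline\varphi P\varphi=\bJ[\varphi]-\im\nabla\rho$. The term $W_{123}$ gives $|a^R|^2\varphi-2(K^R*(a^R\rho))\varphi$, because $K^R$ is odd. This is \eqref{eq:mf}.

The bound on $\omega_{12}p_1$ is \eqref{eq:log}. It implies the bound on $V_{12}\varphi^{\otimes2}$, in each term of which one factor $\varphi$ carries no derivative. It also implies the bound on $Xp_1$, since $|X|\le C\omega_{12}^2/N\le C\omega_{12}/\sqrt N$ by Lemma~\ref{lem:W}. For $W_{123}$ we restrict by symmetry to $r_{13}\le r_{12}$ and integrate over $x_3$ first:
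\[
\norm{W_{123}\varphi^{\otimes3}}^2\le C\norm{\rho}_\infty\iint\omega_{12}^4\,r_{12}^2\,\rho(x_1)\rho(x_2)\dd x_1\dd x_2\le C\norm{\omega_{12}\varphi^{\otimes2}}^2\le CL^2 .
\]
The bound on $g\varphi$ now follows from \eqref{eq:mf}.
\end{proof}

\section{Chern--Simons--Schr\"odinger Equation}\label{sec:css}

\subsection{Well-posedness}

The next statement can also be deduced from Lim's theory in the energy space \cite{Lim}, but an elementary argument suffices. We estimate $\partial_t\varphi$, as in \cite{GL}, and close the estimate with a logarithm in the manner of \cite{BG}.

\begin{theorem}[\textbf{Global bound in $H^2$}]\label{thm:H2}
The solution of $\mathrm{CSS}(\varphi_0)$ is global, and $\norm{\varphi_t}_{H^2}\le\exp(Ce^{Ct})$ for $t\ge0$, where $C$ depends only on upper bounds for $|\beta|$ and $\norm{\varphi_0}_{H^2}$.
\end{theorem}

\begin{proof}
By local existence, it is enough to prove the bound as long as the solution exists. By \eqref{eq:CSS} and \eqref{eq:conv}, $\varphi$ is $C^1$ in time with values in $L^2$. Since $h$ is symmetric, $\norm{\varphi}_2=1$. In the identity
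\[
\bJ[u]-\bJ[v]=2\Re\big(\overline{(u-v)}\,P(u+v)\big)+2\nabla\Im(\overline vu),
\]
the last term disappears on convolution with $K^0$. So \eqref{eq:conv} shows that $a$ and $b$ are $C^1$ in time with values in $L^4$, with derivatives
\begin{equation}\label{eq:dots}
\dot a=2K^0*\Re(\overline\varphi\dot\varphi),\qquad \dot b=-4K^0*\Re(\overline{\dot\varphi}D\varphi)-2K^0*(\dot a\rho).
\end{equation}

\noindent\textbf{The $H^1$-norm.} Since $K^0$ is odd, $\int\dot a\cdot\bj=\int b\dot\rho$. Therefore the energy is conserved:
\[
\partial_t\norm{D\varphi}_2^2=2\Re\scp{\dot\varphi}{D^2\varphi}+\int\dot a\cdot\bj=2\Re\scp{\dot\varphi}{h\varphi}=0 .
\]
The diamagnetic and Sobolev inequalities then bound $\norm{\varphi}_4$ and $\norm{\varphi}_8$, and \eqref{eq:conv} bounds $\norm{a}_\infty$ and $\norm{b}_4$. Hence $\norm{\varphi}_{H^1}\le C$ and $\norm{\im\dot\varphi+\Delta\varphi}_2\le C$. In particular, $M(t):=e+\norm{\dot\varphi_t}_2$ is comparable to $\norm{\varphi_t}_{H^2}$.

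\smallskip
\noindent\textbf{The $H^2$-norm.} The increment $w_t=\varphi_{t+\tau}-\varphi_t$ solves $\im\dot w_t=h_{t+\tau}w_t+(h_{t+\tau}-h_t)\varphi_t$. As $h_{t+\tau}$ is symmetric, $\norm{w_t}_2\le\norm{w_0}_2+\int_0^t\norm{(h_{s+\tau}-h_s)\varphi_s}_2\dd s$. Dividing by $\tau$ and letting $\tau\downarrow0$, we get
\begin{equation}\label{eq:M}
M(t)\le M(0)+\int_0^t\norm{2\dot a\cdot D\varphi+\dot b\varphi}_2\dd s .
\end{equation}
Let $S$ be the operator with kernel $|D\varphi(x)|\,|x-y|^{-1}|\varphi(y)|$. The contributions to the integrand of $\dot a$ and of the first term of $\dot b$ are bounded by $C\norm{S|\dot\varphi|}_2$ and $C\norm{S^*|\dot\varphi|}_2$. By \eqref{eq:conv}, the second term of $\dot b$ contributes at most $C\norm{\dot a}_4\norm{\rho}_2\norm{\varphi}_4\le CM$. So the integrand is at most $C(1+\norm{S}_\op)M$.

Cut the kernel of $S$ at $|x-y|=\ell\le1$. For the near part we use Young's inequality $L^{4/3}*L^2\subset L^4$. For the far part we use the Hilbert--Schmidt norm and \eqref{eq:log}. This gives
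\[
\norm{S}_\op\le C\ell^{1/2}\norm{D\varphi}_4\norm{\varphi}_\infty+C\norm{D\varphi}_2\Big(1+\sqrt{1+|\log\ell|}\,\norm{\varphi}_\infty\Big).
\]
With $\ell=M^{-4}$, the Sobolev inequalities and \eqref{eq:BG} yield $\norm{S}_\op\le C\log M$. Then \eqref{eq:M} reads $M(t)\le M(0)+C\int_0^tM\log M\dd s$, which implies $\log M(t)\le e^{Ct}\log M(0)$.
\end{proof}

From now on $0\le t\le T$, and $C$ is as in Theorem~\ref{thm:main}. In particular $\norm{\varphi}_{H^2}\le C$.

\subsection{Convergence of the Mean Field}

\begin{lemma}[\textbf{Smearing error}]\label{lem:smear}
We have $\norm{(h^R-h)\varphi}_2\le CR^2$, both operators being built from $\varphi$.
\end{lemma}

\begin{proof}
The kernel $K^R-K^0$ is supported in $|y|\le R$, is bounded by $|\beta|/|y|$, and has integral zero because it is odd. Hence
\begin{equation}\label{eq:R2}
\norm{(K^R-K^0)*f}_s\le|\beta|\int_{|y|\le R}\frac{\norm{f(\cdot-y)-f}_s}{|y|}\dd y\le CR^2\norm{\nabla f}_s .
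\end{equation}
With $\delta:=a^R-a$ we have
\begin{equation}\label{eq:diffh}
(h^R-h)\varphi=\delta\cdot(2P+a^R+a)\varphi-\big((K^R-K^0)*\bj\big)\varphi-2\big(K^R*(\delta\rho)\big)\varphi .
\end{equation}
Both $\rho$ and $\nabla\rho$ are bounded in $L^1\cap L^4$. Thus $\norm{\delta}_4\le CR^2$ by \eqref{eq:R2}, and $a^R$, $a$, $\nabla a$ are bounded by \eqref{eq:conv}. Since $|\nabla\bJ[\varphi]|\le C(|\nabla\varphi|^2+|\varphi||\nabla^2\varphi|)$, we also have $\norm{\nabla\bj}_2\le C$. The $L^2$-norms of the three terms in \eqref{eq:diffh} are at most
\[
C\norm{\delta}_4\norm{\varphi}_{H^2},\qquad CR^2\norm{\nabla\bj}_2\norm{\varphi}_\infty,\qquad C\norm{\delta}_4\norm{\rho}_2\norm{\varphi}_4,
\]
and each of these is at most $CR^2$.
\end{proof}

\section{Number of Particles in the Condensate}\label{sec:count}

\subsection{A Property of the Projectors}

We need one symmetrization argument, of a kind familiar from the counting method \cite{Pic,JLP}.

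\begin{lemma}[\textbf{Two excited particles}]\label{lem:pair}
For any bounded operator $B$ acting on $x_1,x_2,x_3$,
\[
|\scp{q_1q_2\Psi}{B\Psi}|\le\norm{B}_\op\Big(\Np+\frac1{N-2}\Big).
\]
The same holds with $q_3$ in place of $q_2$.
\end{lemma}

\begin{proof}
For $l\notin\{1,3\}$, let $B_l$ be the operator $q_2B$ with $x_2$ replaced by $x_l$. By symmetry, the scalar product equals $\scp{q_1\Psi}{\Theta}$ with $\Theta=(N-2)^{-1}\sum_lB_l\Psi$. We have $B_l=q_lB_l$, and $q_l$ commutes with $B_m$ for $m\ne l$. So, for $m\ne l$,
\[
|\scp{B_l\Psi}{B_m\Psi}|=|\scp{B_lq_m\Psi}{B_mq_l\Psi}|\le\norm{B}_\op^2\,\Np .
\]
Adding the diagonal terms gives $\norm{\Theta}^2\le\norm{B}_\op^2(\Np+(N-2)^{-1})$, and Cauchy--Schwarz concludes.
\end{proof}

\subsection{Control of $\Np(t)$}

\begin{theorem}[\textbf{Growth of the number of excitations}]\label{thm:count}
For $0\le t\le T$,
\[
|\partial_t\Np|\le CL\Big(\Np+\norm{\nabla_2q_1\Psi}^2+\frac1N+R^4\Big).
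\]
\end{theorem}

\begin{proof}
Put $\Phi=q_1\Psi$. Both $\Psi$ and $\varphi$ are continuous in $H^2$ and $C^1$ in $L^2$, and $\im\partial_tp=[h,p]$. Hence
\[
\partial_t\Np=2\Im\scp{\Phi}{(H-h_1)p_1\Psi}.
\]
The terms of \eqref{eq:expand} that do not involve $x_1$ drop out, since $q_1p_1=0$. By symmetry in $x_2,\dots,x_N$, the sum of the others can be replaced by $-\Delta_1+Z+X$. Therefore
\begin{equation}\label{eq:dN}
\partial_t\Np=2\Im\scp{\Phi}{(Z-g_1)p_1\Psi}+2\Im\scp{\Phi}{(X+h^R_1-h_1)p_1\Psi}.
\end{equation}
By \eqref{eq:L} and Lemma~\ref{lem:smear}, the last term is bounded by $C\norm{\Phi}(LN^{-1/2}+R^2)\le CL(\Np+N^{-1}+R^4)$. For the first term, \eqref{eq:mf} gives
\begin{equation}\label{eq:split}
(Z-g_1)p_1\Psi=(1-p_2p_3)Zp_1p_2p_3\Psi+(Z-g_1)\Xi,\qquad \Xi:=p_1(1-p_2p_3)\Psi .
\end{equation}

\noindent\textbf{The first part of \eqref{eq:split}.} We have $1-p_2p_3=q_2+q_3p_2$, and $\norm{Zp_1p_2p_3}_\op\le CL$ by \eqref{eq:L}. By Lemma~\ref{lem:pair}, the scalar product with $\Phi$ is bounded by $CL(\Np+N^{-1})$.

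\smallskip
\noindent\textbf{The second part of \eqref{eq:split}.} Here $\Xi=p_1\Xi$ and $\norm{\Xi}^2\le2\Np$. There are four terms:
\begin{align*}
|\scp{\Phi}{g_1\Xi}|&\le\norm{g\varphi}_2\norm{\Phi}\norm{\Xi}\le CL\norm{\Phi}\norm{\Xi},\\
|\scp{\Phi}{K_{12}\cdot P_2\Xi}|&=|\scp{P_2\Phi}{K_{12}\Xi}|\le CL\norm{\nabla_2\Phi}\norm{\Xi},\\
|\scp{\Phi}{K_{12}\cdot P_1\Xi}|&\le|\beta|\,\norm{r_{12}^{-1/2}\Phi}\,\norm{r_{12}^{-1/2}\nabla_1\Xi}\le C\big(\norm{\Phi}+\norm{\nabla_2\Phi}\big)\norm{\varphi}_{H^2}\norm{\Xi},\\
|\scp{\Phi}{W_{123}\Xi}|&\le4\beta^2\norm{(r_{12}r_{13})^{-1/2}\Phi}\,\norm{\omega_{12}\Xi}\le CL\norm{\nabla_2\Phi}\norm{\Xi}.
\end{align*}
The first two lines use \eqref{eq:L} and $\operatorname{div}K^R=0$. The third uses \eqref{eq:K}, in $x_2$ for $\Phi$ and in $x_1$ for the factor $\nabla\varphi(x_1)$ of $\nabla_1\Xi$. The fourth uses Lemma~\ref{lem:W}, \eqref{eq:hardy} and \eqref{eq:L}. Each line is at most $CL(\Np+\norm{\nabla_2\Phi}^2)$.
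\end{proof}

\section{Evolution of the Kinetic Energy}\label{sec:kinetic}

\subsection{Bound on the Kinetic Energy}

We now adapt the variance argument of \cite{LP} to the Hamiltonian \eqref{def:H}.

\begin{theorem}[\textbf{Kinetic energy of a second particle}]\label{thm:kinetic}
For $0\le t\le T$,
\[
\norm{\nabla_2q_1\Psi}^2\le C\Big(\Np+\frac{L^2}N\Big).
\]
\end{theorem}

\begin{proof}
The energy per particle $E:=N^{-1}\scp{\Psi}{H\Psi}=\norm{\Pi_j\Psi}^2$ is conserved, and $E\le C$ by \eqref{eq:equiv} at $t=0$.

\smallskip
\noindent\textbf{The variance.} By \eqref{eq:expand}, $H/N$ is the average, over ordered triples of distinct indices, of the copies $G_{jlm}$ of
\[
G_{123}:=-\Delta_1+\frac12V_{12}+\frac{N-2}{3(N-1)}W_{123}+\frac{|K_{12}|^2}{N-1}.
\]
Each copy has expectation $E$ in $\varphi_0^{\otimes N}$, so the vectors $(G_{jlm}-E)\varphi_0^{\otimes N}$ belonging to disjoint triples are orthogonal. They have norm at most $CL$, by \eqref{eq:L} and $|K_{12}|^2\le\beta^2\sqrt N\omega_{12}$. The proportion of pairs of triples that intersect is at most $9/N$. Hence
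\begin{equation}\label{eq:var}
\norm{(H/N-E)\Psi}^2\le CL^2/N
\end{equation}
at $t=0$, and then for all $t$, because the left side is conserved.

\smallskip
\noindent\textbf{The commutators.} Put $e_j:=[\Pi_j,q_1]\Psi=[p_1,\Pi_j]\Psi$. By \eqref{eq:L},
\[
\norm{e_1}\le\norm{\Pi_1\Psi}+\norm{\Pi_1p_1\Psi}\le CL,\qquad
\norm{e_j}=\frac{\norm{[p_1,K_{j1}]\Psi}}{N-1}\le\frac{CL}N\quad(j\ge2).
\]
Using symmetry and then \eqref{eq:var}, we obtain
\begin{align*}
\frac{N-1}N\norm{q_1\Pi_2\Psi}^2&\le\frac1N\sum_{j=1}^N\scp{q_1\Pi_j\Psi}{\Pi_j\Psi}
=\frac1N\scp{q_1\Psi}{H\Psi}-\frac1N\sum_{j=1}^N\scp{e_j}{\Pi_j\Psi}\\
&\le E\,\Np+\norm{q_1\Psi}\,\norm{(H/N-E)\Psi}+\frac{CL}N\le C\Big(\Np+\frac{L^2}N\Big).
\end{align*}
Since $\Pi_2q_1\Psi=q_1\Pi_2\Psi+e_2$, the same bound holds for $\norm{\Pi_2q_1\Psi}^2$. It remains to apply \eqref{eq:equiv} to $q_1\Psi$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
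Global existence is Theorem~\ref{thm:H2}. Theorems~\ref{thm:count} and~\ref{thm:kinetic} give $\partial_t\Np\le CL(\Np+L^2/N+R^4)$. As $\Np(0)=0$, Gr\"onwall's lemma yields
\begin{equation}\label{eq:final}
\Np(t)\le e^{CLt}\Big(\frac{L^2}N+R^4\Big).
\end{equation}
The passage to trace norms is standard. Since $1-p_1\cdots p_k\le q_1+\dots+q_k$, there is a unit vector $\Theta=\varphi^{\otimes k}\otimes\xi$ with $|\scp{\Theta}{\Psi}|^2=\norm{p_1\cdots p_k\Psi}^2\ge1-k\Np$. Partial traces do not increase the trace norm, so
\[
\Tr\Big|\gamma_N^{(k)}-\proj{\varphi^{\otimes k}}\Big|\le\Tr\Big|\proj{\Psi}-\proj{\Theta}\Big|=2\sqrt{1-|\scp{\Theta}{\Psi}|^2}\le2\sqrt{k\Np}.
\]
With \eqref{eq:final} and $L\le1+\sqrt{|\log R|}$, this proves \eqref{eq:main}. If $R\ge N^{-1/4}$, then $N^{-1/2}\le R^2$, and \eqref{eq:main2} follows from $Re^{C\sqrt{|\log R|}}\le e^{C^2/4}$.
\end{proof}

\appendix

\section{The Rate Must Depend on the Radius}\label{app}

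The following proposition, applied with $R=1/\log\log N$, justifies Remark~\ref{rem:reading}. The exponent $8$ has not been optimized.

\begin{proposition}
Under Assumption~\ref{assumption}, fix $\varphi_0$, $T$ and $\beta\ne0$, and let $R\to0$ with $NR^4\to\infty$. Then $\sup_{0\le t\le T}\Tr\big|\gamma_N^{(1)}(t)-\proj{\varphi_t}\big|$ is not $o(R^8)$.
\end{proposition}

\begin{proof}
We first identify the leading smearing error. Let $c=\pi\beta/4$. By Taylor's formula, \eqref{eq:R2} and density, $R^{-2}(K^R-K^0)*f\to c\nabla^\perp f$ in $L^s$ for $f\in W^{1,s}$, $s<\infty$. So \eqref{eq:diffh} gives, in $L^2$ and for each $t$,
\begin{equation}\label{eq:limit}
R^{-2}(h^R-h)\varphi\to2c\,\nabla^\perp\rho\cdot D\varphi-c(\nabla^\perp\cdot\bj)\varphi-c\big(K^0*\nabla^\perp(\rho^2)\big)\varphi=-6\pi\beta c\,|\varphi|^4\varphi .
\end{equation}
The equality uses $2\nabla^\perp\rho\cdot P\varphi=(\nabla^\perp\cdot\bJ[\varphi])\varphi$, $\nabla^\perp\cdot a=2\pi\beta\rho$ and $K^0*\nabla^\perp f=2\pi\beta f$.

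Suppose that the supremum is $o(R^8)$. Then $\Np=o(R^8)$, so $\Psi':=p_1p_2p_3\Psi$ satisfies $\norm{\Psi-\Psi'}=o(R^4)$ uniformly in $t$. Fix $\chi\in H^2$, and put $Q=\proj{\chi}$ and $Y=(-\Delta_1+Z+X)Q_1$. We have $\norm{\nabla_2\Psi}\le C$ by \eqref{eq:equiv} and $E\le C$, and therefore $\norm{Y\Psi}+\norm{Y^*\Psi'}=O(R^{-2})$. Arguing as for \eqref{eq:dN}, and then using \eqref{eq:mf} and $|X|\le C/(NR^2)$, we find
\[
\partial_t\scp{\Psi}{Q_1\Psi}=-2\Im\scp{\Psi}{Y\Psi}=-2\Im\scp{\Psi'}{Y\Psi'}+o(R^2)=-2\Im\scp{h^R\varphi}{Q\varphi}+o(R^2).
\]
Subtract $\partial_t\scp{\varphi}{Q\varphi}=-2\Im\scp{h\varphi}{Q\varphi}$, integrate in time and divide by $R^2$. By \eqref{eq:limit}, Lemma~\ref{lem:smear} and dominated convergence,
\[
\int_0^t\Im\scp{|\varphi_s|^4\varphi_s}{Q\varphi_s}\dd s=0\qquad\text{for all }0\le t\le T .
\]
The integrand is continuous, so it vanishes at $s=0$. Let $\zeta\in H^2$ be the component of $|\varphi_0|^4\varphi_0$ orthogonal to $\varphi_0$, and choose $\chi=\varphi_0+\im\zeta$. The integrand at $s=0$ is then $\norm{\zeta}_2^2$. Hence $\zeta=0$, and $|\varphi_0|$ takes only one nonzero value. This is impossible for a continuous function with $\norm{\varphi_0}_2=1$.
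\end{proof}

\end{document}
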